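\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\Asm}{\mathsf{Asm}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\cb}[1]{\mathbf{#1}}
\newcommand{\bi}{\mathbf{BI}(-)^{\bullet}}
\newcommand{\biilp}{\mathbf{BII}^{\times}\mathbf{LP}(-)^{\bullet}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\cps}[1]{[\![#1]\!]}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\lap}{\mathbin{\triangleright}}
\newcommand{\cond}{\mathrm{if}}

\begin{document}

\title[Recovering applicative structures]{Recovering Applicative Structures from\\ Monoidal Closed Categories of Assemblies}
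\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tomita proved that a total applicative structure has the expected combinators when its category of assemblies is monoidal closed, bi-closed, symmetric or Cartesian closed, provided that this structure has a prescribed concrete form. We prove a converse for arbitrary structures, for both assemblies and modest sets. Such a category comes from an algebra of the corresponding class if and only if it has a structure satisfying two conditions that are invariant under equivalence. Neither condition can be omitted, so the unconditional converse is false. The given applicative structure itself lies in the class if and only if the internal hom can be taken to be the standard one.

For partial applicative structures, Cartesian closure with the standard exponentials yields a partial combinatory algebra with the same computable functions whenever the carrier has fewer than $2^{\aleph_0}$ elements. This bound is sharp. We also show that the categories over the planar and the computational lambda calculus are not equivalent to those over any $\biilp$-algebra.
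\end{abstract}

\maketitle

\section{Introduction}

Categorical realizability turns a set $\cA$ with an application operation into two categories, the assemblies $\Asm(\cA)$ and the modest sets $\Mod(\cA)$. Combinators in $\cA$ become categorical structure. Partial combinatory algebras (PCAs) give Cartesian closed categories (CCCs) \cite{Lon95}, and $\cb{BCI}$-algebras give symmetric monoidal closed categories \cite{AL05}. Tomita \cite{Tom21,Tom22,Tom23} found the classes that play this role in the absence of symmetry. Table~\ref{tab} lists the four classes that give monoidal closed categories.

\begin{table}[h]
\caption{The four classes. Each is contained in the next.}\label{tab}
\centering
\begin{tabular}{|c|c|}
\hline
Class $\cK$ & $\cK$-structure on $\Asm(\cA)$ and $\Mod(\cA)$\\ \hline\hline
$\cb{SK}$-algebras & Cartesian closed\\ \hline
$\cb{BCI}$-algebras & symmetric monoidal closed\\ \hline
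bi-$\cb{BDI}$-algebras & monoidal bi-closed\\ \hline
$\biilp$-algebras & monoidal closed\\ \hline
\end{tabular}
\end{table}

Tomita also proved converses \cite[Section 5]{Tom23}. They assume that $\cA$ is total, that the internal hom functor is the standard one, that the forgetful functor to sets is strict monoidal, and that the adjunction is ordinary currying. The bi-closed case has three further assumptions on the second internal hom. The strictness assumption fails in general for modest sets, and the monoidal closed and bi-closed converses for $\Mod(\cA)$ were left open. So were the converse for partial structures, and the questions whether the planar and the computational lambda calculus are $\biilp$-algebras.

The ideal converse would have no such assumptions: if the category has any $\cK$-structure, then it should come from an algebra in $\cK$. We show that this is false, and determine what has to be added.

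After the preliminaries in section~\ref{sec:back}, we prove the main result, Theorem~\ref{thm:main}, in section~\ref{sec:main}. Let $\cA$ be total. Then $\Asm(\cA)$, or $\Mod(\cA)$, is equivalent to the category of the same kind over an algebra in $\cK$ exactly when it has a $\cK$-structure such that
\begin{itemize}
\item every non-empty object receives a map from the unit, and
\item embeddings between partitioned objects are closed under $\otimes$.
\end{itemize}
The algebra can then be chosen with the same carrier and the same computable functions as $\cA$. Nothing is assumed about the realizers of the internal homs. The theorem also says that $\cA$ itself is in $\cK$ exactly when there is a $\cK$-structure with the standard internal hom. Thus Tomita's assumptions on the forgetful functor, the adjunctions and the second internal hom can all be removed, and the converses hold for modest sets.

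In section~\ref{sec:sep} we give, for each of the two conditions, a counterexample that satisfies the other. Both are Cartesian closed, so they apply to all four rows of Table~\ref{tab}. We then answer the two questions on lambda calculi negatively, even up to equivalence of categories.

In section~\ref{sec:partial} we treat partial structures, where the answer depends on cardinality. Below the continuum, a CCC with the standard exponentials always comes from a PCA (Theorem~\ref{thm:small}). At the continuum it need not even be locally Cartesian closed (Theorem~\ref{thm:large}). Sections~\ref{sec:rel} and~\ref{sec:con} discuss related work and remaining problems.

\section{Background}\label{sec:back}

\subsection{Applicative structures and assemblies}

We work in ZFC. An \emph{applicative structure} $\cA$ is a set $A$ with a partial binary operation, written by juxtaposition and associated to the left. As in \cite{Tom23}, we always assume that some $\cb I$ satisfies $\cb Ix=x$ for all $x$, and that for all $r_1,r_2$ some $r$ satisfies $rx\simeq r_1(r_2x)$ for all $x$. Here $\simeq$ is Kleene equality. A function $f:S\to A$ with $S\subseteq A$ is \emph{computable} if some $r$ satisfies $ra=f(a)$ for all $a\in S$.

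An \emph{assembly} $X$ is a set $|X|$ with a non-empty set $\|x\|\subseteq A$ of \emph{realizers} for each $x\in|X|$. The union of these sets is the \emph{support} of $X$. If they are pairwise disjoint, $X$ is \emph{modest}. A \emph{map} $f:X\to Y$ is a function that has a realizer, that is, an $r$ with $ra\in\|f(x)\|$ for all $x$ and all $a\in\|x\|$. Throughout, $\CC$ is either $\Asm(\cA)$ or $\Mod(\cA)$, and $\CC(\cB)$ is the category of the same kind over $\cB$.

The \emph{standard hom} $X\Rightarrow Y$ is the set of maps $X\to Y$, each with its realizers. For $S\subseteq A$, let $G_S$ be the set $S$ with $\|a\|=\{a\}$. We put $G:=G_A$.

\begin{defi}
A \emph{re-indexing} of $\cA$ is an applicative structure on the same set with the same computable functions.
\end{defi}

Re-indexing does not change $\CC$ at all, although it may change the standard hom. So a property of the category alone cannot distinguish $\cA$ from its re-indexings.

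\subsection{The four classes}

All equations below are required for all values of the variables. A total applicative structure is
\begin{itemize}
\item a $\bi$-\emph{algebra} if it has $\cb B$ with $\cb Bxyz=x(yz)$ and, for each $a$, an element $a^\bullet$ with $a^\bullet x=xa$;
\item a $\biilp$-\emph{algebra} if it also has $\cb I^\times,\cb L,\cb P$ with $\cb I^\times x\cb I=x$ and $\cb Lx(\cb Pyz)=xyz$;
\item a \emph{bi-$\cb{BDI}$-algebra} if it has $\cb B$, a second total operation $\lap$, elements $\cb B',\cb I',\cb D,\cb D'$, and elements $a',a''$ for each $a$, with
\begin{align*}
z\lap(y\lap(x\lap\cb B'))&=(z\lap y)\lap x, & x\lap\cb I'&=x,\\
x\lap(\cb Dyz)&=(x\lap y)z, & a'x&=x\lap a,\\
(z\lap(y\lap\cb D'))x&=z\lap(yx), & x\lap a''&=ax;
\end{align*}
\item a $\cb{BCI}$-\emph{algebra} if it has $\cb B$ and $\cb C$ with $\cb Cxyz=xzy$;
\item an $\cb{SK}$-\emph{algebra} if it has $\cb S,\cb K$ with $\cb Sxyz=xz(yz)$ and $\cb Kxy=x$.
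\end{itemize}
A \emph{PCA} is a possibly partial structure with $\cb Kxy=x$, with $\cb Sxy$ always defined, and with $\cb Sxyz\simeq xz(yz)$. In a $\bi$-algebra, a polynomial $M$ whose variables $x_1,\dots,x_n$ occur once each and in this order is represented by an element $\lambda^*x_1\dots x_n.M$ \cite[Section 3.1]{Tom23}.

A monoidal structure $(\otimes,I)$ is \emph{closed} if each $-\otimes X$ has a right adjoint $[X,-]$. It is \emph{bi-closed} if each $X\otimes-$ has one too.

\begin{prop}[{\cite[Sections 2 and 3]{Tom23}}]\label{prop:std}
If $\cA\in\cK$, then $\CC$ has a $\cK$-structure with $[X,Y]=X\Rightarrow Y$, on which maps act by composition. There is a function $\pi:A\times A\to A$ such that in $\Asm(\cA)$ the object $X\otimes Y$ is $|X|\times|Y|$, with $\|(x,y)\|=\pi(\|x\|\times\|y\|)$ and with maps acting componentwise. In $\Mod(\cA)$ the tensor is the modest reflection of this assembly, obtained by identifying elements that share a realizer. The same description gives a CCC structure when $\cA$ is a PCA.
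\end{prop}

We call these structures \emph{standard}.

\subsection{Partitioned objects}

A \emph{subassembly} is a subset with the inherited realizers. An \emph{embedding} is an isomorphism onto a subassembly. A surjective map $q:Y\to Z$ is a \emph{quotient} if the identity of $|Z|$ is an isomorphism between $Z$ and the assembly with realizers $\bigcup_{q(y)=z}\|y\|$ at $z$. An object is \emph{partitioned} if it is isomorphic to one in which every element has exactly one realizer. The following lemma is familiar for PCAs \cite{RR90}.

\begin{lem}\label{lem:part}\hfill
\begin{enumerate}
\item An injective map $j$ is an embedding iff, for all functions $g$ between objects of $\CC$, $g$ is a map whenever $jg$ is.
\item A surjective map $q$ is a quotient iff, for all functions $g$ between objects of $\CC$, $g$ is a map whenever $gq$ is.
\item $X$ is partitioned iff every map $X\to Z$ lifts along every quotient $Y\to Z$.
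\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2), the forward directions follow by using the same realizer. For the converses, take $g$ to be the inverse of the comparison map in the definition.

For (3), suppose that each $x$ has a single realizer $\bar x$, that $Z$ has the union realizers, and that $r$ realizes $h:X\to Z$. Send $x$ to an element over $h(x)$ that is realized by $r\bar x$. This lift is realized by $r$. Conversely, let $X^\flat=\{(x,a)\mid a\in\|x\|\}$ with $\|(x,a)\|=\{a\}$. It is modest if $X$ is, and $X^\flat\to X$ is a quotient. A section $x\mapsto(x,a_x)$ shows that $X$ is isomorphic to $|X|$ with the realizers $\{a_x\}$.
\end{proof}

\section{Necessary and sufficient conditions for monoidal closed structures}\label{sec:main}

Consider the following conditions on a monoidal closed structure on $\CC$.
\begin{itemize}
\item[(U)] Every non-empty object receives a map from $I$.
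\item[(E)] If $f$ and $g$ are embeddings between partitioned objects, then so is $f\otimes g$.
\item[(H)] For each $X$ there are isomorphisms $\theta_Y:[X,Y]\to(X\Rightarrow Y)$ such that $\theta_{Y'}([X,g](w))=g\circ\theta_Y(w)$ for all $g:Y\to Y'$ and all $w$.
\end{itemize}
Applied to identities, (E) says that partitioned objects are closed under $\otimes$. Condition (H) follows from the first two assumptions of each of Tomita's four monoidal converses. In the bi-closed case it concerns only one of the two internal homs.

\begin{thm}\label{thm:main}
Let $\cA$ be total, let $\CC$ be $\Asm(\cA)$ or $\Mod(\cA)$, and let $\cK$ be a class in Table~\ref{tab}.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}[(a)]
\item Some re-indexing of $\cA$ is in $\cK$.
\item $\CC$ is equivalent to $\CC(\cB)$ for some $\cB\in\cK$.
\item $\CC$ has a $\cK$-structure satisfying \textup{(U)} and \textup{(E)}.
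\end{enumerate}
\item $\cA$ itself is in $\cK$ iff $\CC$ has a $\cK$-structure satisfying \textup{(H)}.
\end{enumerate}
\end{thm}

\subsection{Elements of tensors and homs}

In this subsection $\cA$ may be partial. We fix a monoidal closed structure on $\CC$.

\begin{lem}\label{lem:unit}
Under \textup{(U)}, the set $|I|$ is a singleton and $\CC(I,X)\cong|X|$ naturally in $X$. If $i$ realizes the element of $I$, then $I\cong G_{\{i\}}$.
\end{lem}

\begin{proof}
If $I$ were empty, it would be initial, and $\CC(G,\emptyset)\cong\CC(I,[G,\emptyset])$ would be non-empty. This is impossible. By (U) for one-element subassemblies, every constant function $I\to X$ is a map. The endomorphisms of the unit of a monoidal category commute, whereas distinct constant functions do not. Hence $|I|$ is a singleton and $\CC(I,X)\cong|X|$. Finally, $G_{\{i\}}\to I$ is realized by $\cb I$, and (U) provides its inverse.
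\end{proof}

Assume (U), and regard elements as maps from $I$. Then $x\in|X|$ and $y\in|Y|$ give an element $x\otimes y$ of $X\otimes Y$, and $(f\otimes g)(x\otimes y)=f(x)\otimes g(y)$. The functions $x\otimes-$ and $-\otimes y$ are maps. Since $I$ has only one endomorphism, naturality shows that the associator rebrackets such elements, that the unitors delete the element of $I$, and that a symmetry exchanges the factors.

We identify the elements of $[X,Y]$ with the maps $X\to Y$ by $\CC(I,[X,Y])\cong\CC(X,Y)$. By naturality of the adjunction, the transpose of $f:Z\otimes X\to Y$ is then $z\mapsto f(z\otimes-)$, and $[h,g]$ sends $w$ to $gwh$.

\begin{lem}\label{lem:modest}
Under \textup{(U)}, each $[X,G]$ is modest. If $D$ is its support, then sending a realizer to the element it realizes is a quotient $G_D\to[X,G]$.
\end{lem}

\begin{proof}
For each $x$, the function $w\mapsto ev(w\otimes x)=w(x)$ is a map $[X,G]\to G$. So it takes the same value on two elements that share a realizer. As $x$ is arbitrary, these elements are equal. The second claim follows from the definition of a quotient.
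\end{proof}

\begin{lem}\label{lem:H}
Condition \textup{(H)} implies \textup{(U)}. It also implies that the identity of $\CC(X,Y)$ is an isomorphism $[X,Y]\cong(X\Rightarrow Y)$.
\end{lem}

\begin{proof}
The isomorphisms $Y\cong[I,Y]\cong(I\Rightarrow Y)$ give (U). On underlying sets, $\theta$ is now a natural automorphism of $\CC(X,-)$. By the Yoneda lemma, $\theta_Y(w)=w\beta$ for an automorphism $\beta$ of $X$. The isomorphism $\theta_Y\circ[\beta^{-1},Y]$ is the identity on elements.
\end{proof}

Under (H) we may therefore take $[X,Y]=X\Rightarrow Y$, with transposition as above.

\subsection{Constructing an application}

Now let $\cA$ be total, and assume (U). Call $F:A^n\to A$ \emph{admissible} if there is a map $f:G^{\otimes n}\to G$ with
\[F(a_1,\dots,a_n)=f(a_1\otimes\dots\otimes a_n).\]
Here $G^{\otimes0}=I$, so every element of $A$ is admissible with $n=0$. If $F,F_1,\dots,F_k$ are admissible, then so is
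\[(\vec a_1,\dots,\vec a_k)\mapsto F(F_1(\vec a_1),\dots,F_k(\vec a_k)),\]
as $f\circ(f_1\otimes\dots\otimes f_k)$ shows.

\begin{lem}\label{lem:ext}
If $j:X\to Y$ is an embedding and $Y$ is partitioned, then every map $f:X\to G$ extends along $j$.
\end{lem}

\begin{proof}
We may suppose that each $y$ has a single realizer $\bar y$ and that $X$ is a subassembly. If $r$ realizes $f$, then $y\mapsto r\bar y$ is an extension, since application is total.
\end{proof}

\begin{lem}\label{lem:q}
Under \textup{(U)} and \textup{(E)} there is a quotient $q:G\to[G,G]$.
\end{lem}

\begin{proof}
Let $q_0:G_D\to[G,G]$ be the quotient of Lemma~\ref{lem:modest}. By (E) and Lemma~\ref{lem:ext}, its transpose $G_D\otimes G\to G$ extends to $G\otimes G$. The transpose $q$ of the extension restricts to $q_0$. So $q$ is a quotient by Lemma~\ref{lem:part}(2).
\end{proof}

\begin{prop}\label{prop:build}
Suppose that $\CC$ has a $\cK$-structure satisfying \textup{(U)} and \textup{(E)}. For any quotient $q:G\to[G,G]$, the operation $a*b:=q(a)(b)$ is a re-indexing of $\cA$ that lies in $\cK$.
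\end{prop}

\begin{proof}
The operation $*$ is admissible, by $ev\circ(q\otimes1)$. Each $G^{\otimes n}$ is partitioned, by (E) and Lemma~\ref{lem:unit}. Hence the transpose of a map $G^{\otimes n}\otimes G\to G$ lifts along $q$. This says that every admissible $F$ of $n+1$ arguments can be written as
\begin{equation}\label{eq:abs}
F(\vec a,b)=F'(\vec a)*b\qquad\text{with $F'$ admissible.}
\end{equation}
By iteration, the admissible functions are exactly the functions $r*a_1*\dots*a_n$ with $r\in A$. We say that $r$ represents the function. For $n=1$ this shows that $*$ is a re-indexing. It also gives the elements $\cb I$, $\cb B$ and $a^\bullet$ for $*$. We now construct the other combinators.
\begin{itemize}
\item \emph{The combinator $\cb I^\times$.} Take $i$ as in Lemma~\ref{lem:unit}. The element $i:I\to G$ is an embedding between partitioned objects. By (E) and Lemma~\ref{lem:ext}, the unitor $G\otimes I\to G$ extends along $1\otimes i$ to a map $h:G\otimes G\to G$. Thus $h(a\otimes i)=a$. Let $\cb I^\times$ represent $(a,b)\mapsto h(a\otimes(b*i))$. Then $\cb I^\times*a*\cb I=a$.

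\item \emph{The combinators $\cb L$ and $\cb P$.} We may suppose that each element $w$ of $G\otimes G$ has a single realizer $s(w)$. Let $S$ be the support. Then $s:G\otimes G\to G_S$ is a map, and so is any section $\sigma$ of it. Take $t:G\otimes(G\otimes G)\to G$ with $t(x\otimes(y\otimes z))=x*y*z$. The elements $w$ and $\sigma s(w)$ have the same realizer, and $t(x\otimes-)$ is a map into $G$. Hence $t(x\otimes\sigma s(w))=t(x\otimes w)$.

By (E) and Lemma~\ref{lem:ext}, $t\circ(1\otimes\sigma):G\otimes G_S\to G$ extends to $l:G\otimes G\to G$. Then $l(x\otimes s(y\otimes z))=x*y*z$. Let $\cb L$ represent $(x,u)\mapsto l(x\otimes u)$, and let $\cb P$ represent $(y,z)\mapsto s(y\otimes z)$. This makes $(A,*)$ a $\biilp$-algebra.

\item \emph{The symmetric case.} Admissible functions are closed under permutation of their arguments. So $(x,y,z)\mapsto x*z*y$ is admissible, which gives $\cb C$.

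\item \emph{The Cartesian case.} Using diagonals and projections, every polynomial in $*$ is admissible in any list of variables that contains its own. This gives $\cb S$ and $\cb K$.

\item \emph{The bi-closed case.} The reversed tensor is also closed, and satisfies (U) and (E). Apply Lemma~\ref{lem:q} and the proof of \eqref{eq:abs} to it. We obtain an admissible operation $\lap$ such that every admissible $F$ of $n+1$ arguments can be written as
\begin{equation}\label{eq:labs}
F(b,\vec a)=b\lap F'(\vec a)\qquad\text{with $F'$ admissible.}
\end{equation}
Three uses of \eqref{eq:labs} on $(z,y,x)\mapsto(z\lap y)\lap x$ give $\cb B'$. One use of \eqref{eq:labs} followed by two of \eqref{eq:abs} on $(x,y,z)\mapsto(x\lap y)*z$ gives $\cb D$. One use of \eqref{eq:abs} followed by two of \eqref{eq:labs} on $(z,y,x)\mapsto z\lap(y*x)$ gives $\cb D'$. The unary cases give $\cb I'$, $a'$ and $a''$.\qedhere
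\end{itemize}
\end{proof}

\subsection{Proof of the main theorem}

\begin{lem}\label{lem:std}
The standard structures of Proposition~\ref{prop:std} satisfy \textup{(U)} and \textup{(E)}. Both conditions are preserved when a monoidal closed structure is transported along an equivalence $\CC(\cB)\simeq\CC$. Totality is not needed here.
\end{lem}

\begin{proof}
Standard structures satisfy (H), hence (U). Up to isomorphism, an embedding between partitioned objects is the inclusion of a subassembly in an assembly with single realizers. The standard tensor of assemblies preserves such inclusions. For modest sets these inclusions have the form $G_{S'}\subseteq G_S$. The tensor of $G_S$ and $G_T$ is $G_{\pi(S\times T)}$, so they are preserved again.

An object is empty iff it is initial, so (U) is preserved by transport. By Lemma~\ref{lem:unit}, the units then represent both underlying set functors. Hence the equivalence commutes with these functors up to isomorphism. By Lemma~\ref{lem:part} it preserves and reflects embeddings, quotients and partitioned objects. So (E) is preserved.
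\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The implication (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) is Lemma~\ref{lem:std}. Lemma~\ref{lem:q} and Proposition~\ref{prop:build} give (c)$\Rightarrow$(a).

(2) One direction is Proposition~\ref{prop:std}. For the other, assume (H), and take $[X,Y]=X\Rightarrow Y$ by Lemma~\ref{lem:H}. The function $q(a)=(b\mapsto ab)$ is a quotient $G\to(G\Rightarrow G)$, and its associated operation $*$ is the given application. By Proposition~\ref{prop:build}, it suffices to prove (E).

We first show that $\cA$ is a $\biilp$-algebra. Its application is admissible, by $ev\circ(q\otimes 1)$. Transposing a map $G^{\otimes n}\to G$ $n$ times gives an element of $G\Rightarrow(\dots\Rightarrow G)$, and any realizer of that element represents the corresponding admissible function. This gives $\cb B$ and $a^\bullet$. If $h$ realizes the transpose $G\to(I\Rightarrow G)$ of the unitor, then $hai=a$ for $i$ as in Lemma~\ref{lem:unit}. So we can take $\cb I^\times=\lambda^*xy.hx(yi)$. Let $\cb P$ realize the transpose $G\to(G\Rightarrow G\otimes G)$ of the identity, so that $\cb Pyz$ realizes $y\otimes z$. Let $\cb L$ realize the transpose $G\to(G\otimes G\Rightarrow G)$ of a map sending $x\otimes(y\otimes z)$ to $xyz$. Then $\cb Lx(\cb Pyz)=xyz$.

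Therefore $\CC$ also has a standard tensor $\otimes'$. Both $X\otimes Y$ and $X\otimes'Y$ represent $\CC(X,Y\Rightarrow-)$, naturally in $X$ and $Y$. So the two tensor functors are isomorphic, and (E) follows from Lemma~\ref{lem:std}.
\end{proof}

\section{Separations up to equivalence}\label{sec:sep}

We give four total structures that have no re-indexing as a $\biilp$-algebra. By Theorem~\ref{thm:main}, their categories are not equivalent to those over any algebra in Table~\ref{tab}. Three of the proofs use the following obstruction, which mentions only computable functions. In this section all computable functions have domain $A$.

\begin{lem}\label{lem:pair}
If a re-indexing of $\cA$ is a $\biilp$-algebra, then there are $p:A\times A\to A$ and $i\in A$ such that:
\begin{enumerate}[(i)]
\item $p(a,-)$ and $p(-,b)$ are computable for all $a$ and $b$;
\item for computable $m,n$, some computable $k$ satisfies $k(p(a,b))=p(m(a),n(b))$ for all $a,b$;
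\item $p(-,i)$ and $p(i,-)$ have computable left inverses.
\end{enumerate}
\end{lem}

\begin{proof}
Work in the re-indexing, and put $p(a,b)=\cb Pab$ and $i=\cb I$. For (i) use $\cb Pa$ and $\lambda^*x.\cb Pxb$. For (ii) use $\cb L(\lambda^*xy.\cb P(r_mx)(r_ny))$, where $r_m,r_n$ compute $m,n$. For (iii) use $\cb L\cb I^\times$ and $\cb L\cb I$.
\end{proof}

\subsection{Neither condition can be omitted}

The first example is an instance of relative realizability \cite{BvO02}.

\begin{prop}\label{prop:noU}
There is a total $\cA$ such that $\Asm(\cA)$ and $\Mod(\cA)$ are CCCs satisfying \textup{(E)}, but no re-indexing of $\cA$ is a $\bi$-algebra.
\end{prop}

\begin{proof}
Let $(\mathcal P\omega,\cdot)$ be the graph model. Its recursively enumerable elements form an $\cb{SK}$-subalgebra $R$ \cite{Sco76}. Choose a surjection $\rho:\mathcal P\omega\to R$, and let $\cA$ be $\mathcal P\omega$ with $rx:=\rho(r)\cdot x$. Maps of assemblies are the functions realized in the graph model by elements of $R$.

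Products are realized by the usual pairs, so (E) holds. The exponential $Y^X$ consists of the functions realized in the graph model by arbitrary elements, with those elements as realizers. Evaluation and the transposes of maps have their usual realizers, which lie in $R$.

In a $\bi$-algebra every element $a=a^\bullet\cb I$ is the value of a computable function at $\cb I$. But $\cA$ is uncountable and has only countably many computable functions $A\to A$.
\end{proof}

In the second example, a pair has realizers but no single one can be selected computably.

\begin{prop}\label{prop:noE}
There is a $\bi$-algebra $\cA$ such that $\Asm(\cA)$ and $\Mod(\cA)$ are CCCs satisfying \textup{(U)}, but no re-indexing of $\cA$ is a $\biilp$-algebra.
\end{prop}

\begin{proof}
Let $D=\mathcal P\omega$, let $\mathbb S=\{0<1\}$, and let $H$ be the lattice of monotone maps $\mathbb S\to\mathbb S$. Put $A=D\times\mathbb S$ and $\Pi=D\times H$. For $\gamma=(b,h)\in\Pi$ write $\gamma(s)=(b,h(s))\in A$. A Scott continuous $\varphi:D\to\Pi$ gives a function
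\[\hat\varphi:A\to A,\qquad \hat\varphi(b,s)=\varphi(b)(s).\]
Call these functions \emph{triangular}. They are the continuous functions whose first component does not depend on $s$. They include the identity and the constants, and they are closed under composition.

The lattices $\Pi\times\Pi$, $[D\to\Pi]$ and $[H\times\Pi\to\Pi]$ are countably based and algebraic, so they are continuous retracts of $D$ \cite{Sco76}. We write $z\mapsto\code z$ for the sections, and call the retractions \emph{decoding}.

\emph{The algebra.} Let $m_k=\hat\varphi$, where $\varphi\in[D\to\Pi]$ decodes $k$, and put $(k,t)x:=m_k(x)$. The computable functions are exactly the triangular ones. Any continuous function of the first component alone is triangular. This applies to $x\mapsto xa$, and gives $a^\bullet$. Next, $m_k\circ m_{k'}$ has a code $d(k,k')$ continuous in $(k,k')$. The triangular function $(k',t)\mapsto(d(k,k'),0)$ has a code $d'(k)$ continuous in $k$. An element computing $(k,t)\mapsto(d'(k),0)$ serves as $\cb B$.

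\emph{Cartesian closure.} Given $c=(b,t)$, decode $b$ as $(\gamma_1,\gamma_2)\in\Pi\times\Pi$. Write $\gamma_1=(k,h)$, and decode $k$ as $\kappa\in[H\times\Pi\to\Pi]$. Define triangular functions by
\[p_1(c)=\gamma_1(t),\qquad p_2(c)=\gamma_2(t),\qquad\varepsilon(c)=\kappa(h,\gamma_2)(t).\]
They have two properties.
\begin{enumerate}[(C1)]
\item For triangular $f_1,f_2$ there is a triangular $f$ with $p_1f=f_1$ and $p_2f=f_2$.
\item For triangular $m$ there is a triangular $m'$ such that, whenever $p_1(c)=m'(a)$, some $c'$ satisfies $p_1(c')=a$, $p_2(c')=p_2(c)$ and $m(c')=\varepsilon(c)$.
\end{enumerate}
For (C1), with $f_j=\hat\varphi_j$, take $f(b,s)=(\code{(\varphi_1(b),\varphi_2(b))},s)$. For (C2), with $m=\hat\varphi$, put
\[\kappa_b(h,\gamma)=\varphi(\code{((b,h),\gamma)}),\qquad m'(b,s)=(\code{\kappa_b},s).\]
Suppose that $c=(b_0,t)$, that $b_0$ decodes to $(\gamma_1,\gamma_2)$, and that $p_1(c)=m'(b,s)$. Then $\gamma_1=(\code{\kappa_b},h)$ with $h(t)=s$, and $c'=(\code{((b,h),\gamma_2)},t)$ is as required.

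A one-element assembly is terminal, and (U) holds because constants are computable. Let $c$ realize $(x,y)$ when $p_1(c)\in\|x\|$ and $p_2(c)\in\|y\|$. By (C1) for constants, $(p_1,p_2):A\to A\times A$ is onto, so this is an assembly. By (C1) it is the product $X\times Y$.

Let $Y^X$ be the set of maps $f:X\to Y$. Declare $r\in\|f\|$ when $\varepsilon(c)\in\|f(x)\|$ for all $x$ and $c$ with $p_1(c)=r$ and $p_2(c)\in\|x\|$. If the triangular function $n$ realizes the map $f$, then by (C2) every value of $(np_2)'$ lies in $\|f\|$. Evaluation is realized by $\varepsilon$. If $m$ realizes $g:Z\times X\to Y$, then each $g(z,-)$ is a map, and by (C2) $m'$ realizes $z\mapsto g(z,-)$. So $Y^X$ is an exponential. Both constructions preserve modesty; for $Y^X$ this uses that $(p_1,p_2)$ is onto.

\emph{No pairing.} Suppose that $p$ and $i$ are as in Lemma~\ref{lem:pair}. By (ii), with $m$ the identity and $n$ constant, $p(a,b)$ determines $p(a,i)$. By (iii) it determines $a$. Likewise it determines $b$, so $p$ is injective. Computable functions preserve the relation of having the same first component. By (i), the four distinct elements $p((\emptyset,s),(\emptyset,t))$ with $s,t\in\mathbb S$ therefore have the same first component. But only two elements of $A$ have any given first component.
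\end{proof}

\subsection{The planar lambda calculus}

A lambda term is \emph{planar} if each variable is used exactly once and each abstraction binds the rightmost free variable of its body. The closed planar terms modulo $\beta$ form a $\bi$-algebra $\mathcal L_P$. Each element has a unique normal form. By planarity it has the shape $\lambda xy_1\dots y_k.xQ_1\dots Q_l$, where $k,l\ge0$ and $x$ does not occur in the $Q_j$. Tomita showed that $\mathcal L_P$ is not a bi-$\cb{BDI}$-algebra \cite[Section 4.2]{Tom23}.

\begin{prop}\label{prop:planar}
No re-indexing of $\mathcal L_P$ is a $\biilp$-algebra.
\end{prop}

\begin{proof}
Let $\cb I=\lambda x.x$ and $c=\lambda x.x\cb I$. For $N\ge0$ consider the computable functions
\[e_N(a)=\lambda w_1\dots w_N.aw_1\dots w_Nc,\qquad g_N(a)=a\underbrace{\cb I\cdots\cb I}_{N}.\]
They satisfy $g_N(e_N(\cb I))=c$ and $g_N(\cb I)=\cb I$. Every computable function has the form $m(a)=\lambda y_1\dots y_k.aQ_1\dots Q_l$. For such an $m$ and all $j\ge0$,
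\begin{equation}\label{eq:shift}
e_{k+j}(m(a))=\lambda y_1\dots y_kw_1\dots w_j.aQ_1\dots Q_lw_1\dots w_jc=m(e_{l+j}(a)).
\end{equation}

Suppose that $p$ and $i$ are as in Lemma~\ref{lem:pair}. Apply \eqref{eq:shift} to $p(-,\cb I)$ and to $p(\cb I,-)$. For large $N$ there are $N_1,N_2$ with
\[p(e_{N_1}(\cb I),\cb I)=e_N(p(\cb I,\cb I))=p(\cb I,e_{N_2}(\cb I)).\]
Property (ii) for $g_{N_1}$ and $g_{N_2}$ gives $p(c,\cb I)=p(\cb I,c)$. The computable function $n(a)=a\cb Ii$ sends both $\cb I$ and $c$ to $i$. So (ii) for the identity and $n$ gives $p(c,i)=p(\cb I,i)$. By (iii), $c=\cb I$. This is false, since they are distinct normal forms.
\end{proof}

\subsection{The computational lambda calculus}

Let $\mathcal C$ be the applicative structure of possibly open lambda terms modulo the equality $=_c$ of Moggi's computational lambda calculus, as in \cite[Section 4.3]{Tom23}. Tomita showed that it is not a bi-$\cb{BDI}$-algebra, and conjectured that it is not a $\biilp$-algebra. Like Tomita, we use the CPS translation
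\[\cps x=\lambda k.kx,\quad\cps{\lambda x.M}=\lambda k.k(\lambda x.\cps M),\quad\cps{MN}=\lambda k.\cps M(\lambda f.\cps N(\lambda x.fxk)).\]
It is sound: $M=_cN$ implies $\cps M=_{\beta\eta}\cps N$ \cite{SF93}.

Fix a continuation variable $k_0$, distinct from all variables of the source language. Let $h(M)$ be the head variable of a head normal form of $\cps Mk_0$, or $\bot$ if there is none.

\begin{lem}\label{lem:head}
The value $h(M)$ is a source variable, $k_0$ or $\bot$, and is invariant under $=_c$. Moreover:
\begin{enumerate}
\item if $h(M)\ne k_0$, then $h(MN)=h(M)$;
\item if $h(M)=k_0$ and $h(N)\ne k_0$, then $h(MN)=h(N)$;
\item $h(uu)=u$ for every source variable $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The term $\cps Mk_0$ has sort $Q$ in the grammar
\[Q::=KW\mid TK,\qquad K::=k\mid\lambda x.Q,\qquad T::=\lambda k.Q\mid WW,\qquad W::=x\mid\lambda x.T.\]
Each sort is closed under $\beta$-reduction. So a head normal reduct of $\cps Mk_0$ has the form $k_0W$ or $xWK$. The existence of a head normal form and its free head variable are invariant under $\beta\eta$. Also, if a term has no head normal form, then none of its substitution instances has one \cite[Section 8.3]{Bar84}.

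The term $\cps{MN}k_0$ is $\beta$-equal to the result of substituting $\lambda f.\cps N(\lambda x.fxk_0)$ for $k_0$ in $\cps Mk_0$. This gives (1). If $\cps Mk_0=_\beta k_0W$, this result is $\beta$-equal to $\cps N(\lambda x.W'xk_0)$ for some $W'$. That term arises from $\cps Nk_0$ by substituting for $k_0$, which gives (2). Finally, $\cps{uu}k_0=_\beta uuk_0$.
\end{proof}

\begin{prop}\label{prop:comp}
No re-indexing of $\mathcal C$ is a $\biilp$-algebra.
\end{prop}

\begin{proof}
Suppose that $p$ and $i$ are as in Lemma~\ref{lem:pair}, and let $u,v$ be distinct variables. Choose terms $S,S'$ with $Sa=p(a,i)$ and $S'(Sa)=a$ for all $a$. If $h(S)\ne k_0$, then by Lemma~\ref{lem:head} the value $h(S'(Sa))$ does not depend on $a$. The choices $a=uu$ and $a=vv$ exclude this. Hence $h(S)=k_0$.

By (ii) there are terms $M_1,M_2$ such that, for all $a,b$,
\[M_1\,p(a,b)=p(uua,b),\qquad M_2\,p(a,b)=p(a,vvb).\]
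In particular $M_1(S(vv))=S(uu(vv))$. The right side has $h$-value $u$, while $h(S(vv))=v$. By Lemma~\ref{lem:head} this forces $h(M_1)=u$. The same argument with $p(i,-)$ gives $h(M_2)=v$. But
\[M_1(M_2\,p(i,i))=p(uui,vvi)=M_2(M_1\,p(i,i)),\]
and the two ends have $h$-values $u$ and $v$.
\end{proof}

\section{Partial applicative structures}\label{sec:partial}

Remark 5.2 of \cite{Tom23} asks whether a partial $\cA$ must be a PCA when $\Asm(\cA)$ is a CCC with the standard exponentials. Without re-indexing, the answer is no.

\begin{exa}\label{exa:literal}
Let $\varphi_n$ be the $n$-th partial recursive function, and let $g:\NN\to\NN$ be non-recursive. On $\NN$ put $(2n)a\simeq\varphi_n(a)$. Put $(2n+1)a=g(n)$ if $a=n$, and leave it undefined otherwise. The functions $a\mapsto ra$ are exactly the partial recursive ones. So this is a re-indexing of Kleene's first PCA.

The standard homs of the two structures are isomorphic by the identity function. One direction is realized by $n\mapsto2n$. For the other, let $X$ be non-empty, the empty case being trivial. An odd number $2n+1$ realizes a map out of $X$ only if the support of $X$ is $\{n\}$. Send this single odd number, if there is one, to an index of the constant $g(n)$, and halve the even numbers.

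Thus $\CC$ is a CCC with the standard exponentials. The structure is not a PCA, since otherwise $g$ would be computable by applying $2n+1$ to $n$.
\end{exa}

Up to re-indexing, the difficulty is that Lemma~\ref{lem:ext} is no longer available. An exponential provides an evaluation function for one fixed domain. A PCA needs a single evaluation function for all domains.

\subsection{Structures smaller than the continuum}

\begin{thm}\label{thm:small}
Let $\cA$ be a possibly partial applicative structure with fewer than $2^{\aleph_0}$ elements, and let $\CC$ be $\Asm(\cA)$ or $\Mod(\cA)$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some re-indexing of $\cA$ is a PCA.
\item $\CC$ is equivalent to $\CC(\cB)$ for some PCA $\cB$.
\item $\CC$ is a CCC satisfying \textup{(U)}, and $G\times G$ is partitioned.
\end{enumerate}
These conditions hold whenever $\CC$ is a CCC satisfying \textup{(H)}.
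\end{thm}

\begin{proof}
Again (a)$\Rightarrow$(b) is immediate, and (b)$\Rightarrow$(c) follows from Lemma~\ref{lem:std}. Under (U) the underlying set functor is representable, so it preserves products.

Assume (H), and use Lemma~\ref{lem:H}. Let $P$ realize the transpose $G\to(G\Rightarrow G\times G)$ of the identity, so that $Pab$ realizes $(a,b)$. The same $P$ realizes the map $G\to(G\Rightarrow G)$ sending $a$ to $b\mapsto Pab$. Hence $(a,b)\mapsto Pab$ is a map $G\times G\to G$. It follows that $G\times G$ is isomorphic to $A\times A$ with the single realizers $Pab$. This proves the last assertion.

Now assume (c). We may suppose that $A$ has at least two elements, and that $(a,b)$ has a single realizer $\pr ab$ in $G\times G$. The projections $\pi_1,\pi_2$ are computable on the set of such pairs. For $R\subseteq A^n$, call a function $R\to A$ computable if it is a map from the corresponding subassembly of $G^n$ to $G$. These functions include constants, projections and pairing. They are closed under restriction, and under composition on any set where the composite is defined.

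\emph{Step 1: evaluation on a fixed domain.} For $S\subseteq A$, let $D_S$ be the support of $[G_S,G]$. The quotient of Lemma~\ref{lem:modest} transposes to a computable $e_S:D_S\times S\to A$. Each $G_T$ is partitioned. So for every computable $F:T\times S\to A$ there is a computable $F':T\to D_S$ with
\begin{equation}\label{eq:curry}
e_S(F'(t),s)=F(t,s)\qquad(t\in T,\ s\in S).
\end{equation}
In particular, every computable function on $S$ has the form $e_S(d,-)$.

\emph{Step 2: numerals.} Let $S_0$ be the set of pairs, and choose $\mathsf t,\mathsf f$ with $e_{S_0}(\mathsf t,-)=\pi_1$ and $e_{S_0}(\mathsf f,-)=\pi_2$. Then $\mathsf t\ne\mathsf f$. Put $\cond(z,a,b)=e_{S_0}(z,\pr ab)$. Define $\bar0=\pr{\mathsf t}{\mathsf t}$ and $\overline{n+1}=\pr{\mathsf f}{\bar n}$, and let $N$ be the set of these numerals. Define computable functions on $N$ by
\[\delta_0(x)=\pi_1x,\qquad\delta_{n+1}(x)=\cond\bigl(\pi_1x,\ \mathsf f,\ \delta_n(\cond(\pi_1x,x,\pi_2x))\bigr).\]
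Then $\delta_n(\bar k)$ is $\mathsf t$ if $k=n$, and $\mathsf f$ otherwise. Choose $d_n$ with $e_N(d_n,-)=\delta_n$. The $d_n$ are distinct.

\emph{Step 3: a universal function.} For $r,r',r''\in A$ put
\[Z(r,r',r'')=\bigl\{n\in\NN\bigm| r''\pr{r'\pr{d_n}x}{\bar n}=rx\text{ for all $x$ such that $rx$ is defined}\bigr\}.\]
There are fewer than $2^{\aleph_0}$ such sets. Choose $Q\subseteq\NN$ different from all of them. Let $S=\{\bar n\mid n\in Q\}$, and fix $r''$ with $r''\pr ds=e_S(d,s)$ on $D_S\times S$. Define a computable function, on the set where the right side is defined, by
\[u(\pr cz,x)=r''\pr{e_A(c,x)}z.\]
We claim that every computable function of one variable is a restriction of some $u(d,-)$.

Let $r\in A$, and let $R$ be the domain of $x\mapsto rx$. We may assume that $R$ has an element $x_0$. Put
\[T=\{\pr{d_n}x\mid n\notin Q\text{ or }x\in R\},\qquad F(\pr{d_n}x,\bar k)=r\bigl(\cond(e_N(d_n,\bar k),x,x_0)\bigr).\]
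Then $F$ is defined on all of $T\times S$. Indeed, for $k\ne n$ its value is $rx_0$, and for $k=n$ we have $n\in Q$, hence $x\in R$. Let $r'$ compute a function $F'$ as in \eqref{eq:curry}. The case $k=n$ shows that $Q\subseteq Z(r,r',r'')$.

By the choice of $Q$, this inclusion is strict. Take $n\in Z(r,r',r'')\setminus Q$. Since $n\notin Q$, the function $x\mapsto r'\pr{d_n}x$ is defined on all of $A$. So it equals $e_A(c,-)$ for some $c$. Since $n\in Z(r,r',r'')$, we get $u(\pr c{\bar n},x)=rx$ for all $x\in R$. This proves the claim.

\emph{Step 4: the PCA.} The remaining argument is standard; compare \cite[Section 2]{Fre19}. Define $\pr dy*b\simeq u(d,\pr yb)$, and leave $a*b$ undefined when $a$ is not a pair. This operation is computable on its domain. Let $F$ be computable on $R\subseteq A^{n+1}$. Code the first $n$ arguments as one element $y$, and apply Step 3. We obtain a computable $F'$, defined on all of $A^n$, with $F'(\vec a)*b=F(\vec a,b)$ on $R$.

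For $n=0$ this shows that $*$ has the same computable functions as $\cA$. By iteration we obtain $\cb K$ and $\cb S$ such that $\cb K*x*y=x$, the element $\cb S*x*y$ is always defined, and $\cb S*x*y*z=x*z*(y*z)$ whenever the right side is defined. Faber and van Oosten proved that every structure with such combinators is isomorphic, by applicative morphisms, to a PCA in our sense \cite[Theorem 5.8]{FvO16}. Such an isomorphism is a bijection that preserves computable functions in both directions. Transporting the application along it gives (a).
\end{proof}

\subsection{A counterexample of size continuum}

\begin{thm}\label{thm:large}
There is a partial applicative structure $\cA$ with $2^{\aleph_0}$ elements such that $\Asm(\cA)$ and $\Mod(\cA)$ are CCCs, with products preserved strictly by the forgetful functor, with exponentials $X\Rightarrow Y$ and with ordinary currying, but neither is locally Cartesian closed.
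\end{thm}

The categories over a PCA are locally Cartesian closed \cite{Lon95,vO08}. So this example satisfies (H) and (c), but not (b), and the bound in Theorem~\ref{thm:small} is sharp.

The idea is to give the data uncountably many levels, and to let each program read only below some countable level. On a fixed domain one level will suffice for all programs, but no level will suffice for all domains.

\begin{proof}
\emph{Basic functions.} A \emph{token} is a pair in $\NN\times\omega_1$, consisting of a \emph{label} and a \emph{level}. Let $A$ be the set of sequences $x=(x_j)_{j\in\NN}$ of tokens. It has $\aleph_1^{\aleph_0}=2^{\aleph_0}$ elements. Write $\pr xy$ for the interleaving of two sequences.

A \emph{strategy} is an arbitrary function $\sigma:\NN\times\NN^{<\omega}\to\{\mathsf{ask},\mathsf{copy},\mathsf{const}\}\times\NN$. Fix $\sigma$, a sequence $c\in A$ and a \emph{bound} $0<\alpha<\omega_1$. The $n$-th \emph{run} on $x\in A$ starts with the empty list $h$ and repeatedly obeys $\sigma(n,h)$:
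\begin{itemize}
\item $\mathsf{ask}\,j$ appends the label of $x_j$ to $h$ if the level of $x_j$ is below $\alpha$, and fails otherwise;
\item $\mathsf{copy}\,j$ stops with output $x_j$;
\item $\mathsf{const}\,j$ stops with output $c_j$.
\end{itemize}
Let $f_{\sigma,c,\alpha}(x)$ be the sequence of outputs, defined when all runs produce one. Call these partial functions \emph{basic}.

The identity, the constants and the two projections of the interleaving are basic. The pairing of two basic functions has a basic extension, using the larger bound. So does their composite. To see this, simulate the outer strategy, and whenever it refers to position $j$, simulate the $j$-th run of the inner one. That run names either an input position, which we ask or copy, or a constant token, whose label can be built into the new strategy. Use both lists of constants and the larger bound.

\emph{The application.} Let $\mathcal R$ consist of the finite intersections of domains of finite composites of basic functions. It contains $A$ and $\emptyset$, has at most $2^{\aleph_0}$ members, and is closed under preimages by basic functions. Choose a surjection $k\mapsto(\alpha_k,R_k)$ from $A$ onto $(\omega_1\setminus\{0\})\times\mathcal R$. By fixed enumerations of arguments and instructions, identify strategies with the sequences of tokens of level $0$. Put
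\[\pr{\pr\sigma c}k\,x\simeq f_{\sigma,c,\alpha_k}(x)\qquad\text{if $\sigma$ is a strategy and $x\in R_k$,}\]
and leave all other applications undefined. The functions $x\mapsto rx$ are exactly the restrictions of basic functions to members of $\mathcal R$. They include the identity and are closed under composition, as our conventions require. A function is computable iff it has a basic extension.

Consequently $\CC$ has finite limits. Products are realized by the pairs $\pr ab$, and equalizers are subassemblies. We show that $X\Rightarrow Y$ is an exponential. This is trivial for empty $X$, so let $X$ have support $S\ne\emptyset$. For a finite list $\tau$ of pairs $(j,l)\in\NN^2$, let $S_\tau$ be the set of $x\in S$ such that $x_j$ has label $l$ for all $(j,l)$ in $\tau$.

\emph{Evaluation.} There are countably many pairs $(\tau,j)$. So we can choose $0<\beta<\omega_1$ with the following property: whenever the levels of the tokens $x_j$ with $x\in S_\tau$ are bounded in $\omega_1$, they are all below $\beta$.

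Let $r=\pr{\pr\sigma c}k$ realize a map out of $X$. Then all its runs succeed on $S$. Suppose that a run on $x\in S$ asks $j$ after the questions and answers $\tau$. The corresponding run on any $y\in S_\tau$ does the same, so $y_j$ has level below $\alpha_k$. Hence $x_j$ has level below $\beta$.

Consider the strategy that, on input $\pr rx$, reads the instructions of $\sigma$ and obeys them, copying from $c$ for the instruction $\mathsf{const}$. It asks only for tokens of level $0$ in $\sigma$ and tokens of level below $\beta$ in $x$. With bound $\beta$, it therefore realizes evaluation $(X\Rightarrow Y)\times X\to Y$.

\emph{Currying.} Let $f=f_{\sigma,c,\alpha}$ realize $g:Z\times X\to Y$, and let $T$ be the support of $Z$. For $t\in T$ we define a strategy $\sigma_t$ as follows. To find $\sigma_t(n,h)$, simulate the $n$-th run of $\sigma$ on a pair with first component $t$. Answer questions about the first component from $t$, and questions about the second by successive entries of $h$. Record the latter questions and answers in a list $\tau$.

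If $S_\tau$ becomes empty, stop and return $\mathsf{const}\,0$. Otherwise continue until $\sigma$ gives an output instruction, or asks about the second component after $h$ is exhausted. Return that instruction, with positions in the second component read as input positions, and positions in $c$ or $t$ read as positions in the constant list $\pr ct$. By construction,
\[f_{\sigma_t,\pr ct,\alpha}(s)=f(\pr ts)\qquad(s\in S).\]

As long as $S_\tau\ne\emptyset$, the simulation follows an actual run on $\pr ts$ for some $s\in S$. So it asks only for tokens of $t$ with level below $\alpha$. It also terminates, because $h$ and all these runs are finite. The set $\{\tau\mid S_\tau\ne\emptyset\}$ can be built into a strategy, since strategies are arbitrary functions. The countably many tokens of level $0$ can be supplied as constants. Hence $t\mapsto\sigma_t$ is computable on $T$. Fix $k$ with $(\alpha_k,R_k)=(\alpha,A)$. The computable function $t\mapsto\pr{\pr{\sigma_t}{\pr ct}}k$ then realizes $z\mapsto g(z,-)$.

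\emph{Failure of local closure.} Let $R$ be the set of $\pr yx$ such that $y_0$ and $x_0$ have the same level. Let $\pi:G_R\to G$ be the first projection. Suppose that pullback along $\pi$ has a right adjoint, and apply it to $G_R\times G\to G_R$. We obtain a map $W\to G$ and, from the counit, a map $\varepsilon:W\times_GG_R\to G$. By the adjunction, every map $g:\pi^{-1}(y)\to G$ equals $\varepsilon(w,-)$ for some element $w$ over $y$.

Let $\varepsilon$ be realized by a basic function with bound $\alpha$. Choose $y$ such that $y_0$ has level $\alpha$. On $\pi^{-1}(y)$, let $g(\pr yx)$ be the constant sequence with token $(l,0)$, where $l$ is the label of $x_0$. This is computable with bound $\alpha+1$. Take a corresponding $w$ and a realizer $a$ of it.

Let $x$ and $x'$ be the constant sequences with tokens $(0,\alpha)$ and $(1,\alpha)$. The $0$-th runs for $\varepsilon$ on $\pr a{\pr yx}$ and $\pr a{\pr y{x'}}$ must output $(0,0)$ and $(1,0)$. Neither run can ask for a token of $x$ or $x'$, so both end with the same instruction. That instruction either copies a token of level $\alpha>0$, or gives the same token in both runs. This is a contradiction.
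\end{proof}

\section{Related work}\label{sec:rel}

The closest work is \cite[Section 5]{Tom23}, which extends \cite{Tom21}. The method of reading combinators off realizers of maps between objects built from $G$ is Tomita's, and we follow it in the proof of Theorem~\ref{thm:main}(2). For modest sets, that paper already treats CCCs and symmetric closed categories under its concrete assumptions. It also treats closed categories and closed multicategories, which we have not considered.

In the Cartesian setting, Robinson and Rosolini \cite{RR01}, Hofstra \cite{Hof06} and Frey \cite{Fre19} recover combinatory structure from local Cartesian closure, from its weak form, or from the tripos property. In particular, Frey characterizes the categories of partitioned assemblies over PCAs, and builds a PCA from pairing and a universal function. The new point of Theorem~\ref{thm:small} is Step 3, which obtains the universal function from ordinary exponentials. The strategies in Theorem~\ref{thm:large} are a variant of the dialogues used for PCAs of functions \cite{vO11}. Properties (C1) and (C2) are of the kind studied in Longley's computability structures \cite{Lon14}.

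Passing from \eqref{eq:abs} to combinators is the familiar argument for reflexive objects. For its operadic forms see Hasegawa \cite{Has22} and Nester \cite{Nes26}, who recalls the correspondence of Kuzmin, Nester, Reimaa and Speight between planar combinatory algebras and weakly closed operads. Those results start from an application or a reflexive object, which Theorem~\ref{thm:main} has to construct from the category. Restricting a monoidal unit by the commutativity of its endomorphisms, as in Lemma~\ref{lem:unit}, is a classical device \cite{FLK80}.

\section{Conclusion}\label{sec:con}

For total structures, conditions (U) and (E) characterize the categories that come from each class in Table~\ref{tab}, and (H) characterizes membership in the class. Both statements hold for assemblies and for modest sets. The converse without conditions fails in all four cases. For partial structures, the Cartesian converse holds up to re-indexing below the continuum and fails at the continuum.

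Two problems remain. First, we do not know whether, in the three non-Cartesian cases, (E) can be weakened to closure of the partitioned objects under $\otimes$. Proposition~\ref{prop:noE} shows only that it cannot be deleted. Second, the proof of Theorem~\ref{thm:small} uses copying and discarding, and we have no version of it for partial linear or planar algebras.

\begin{thebibliography}{Tom23}

\bibitem[AL05]{AL05} S. Abramsky and M. Lenisa. Linear realizability and full completeness for typed lambda-calculi. \emph{Ann. Pure Appl. Logic} 134, 2005.

\bibitem[Bar84]{Bar84} H. P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, revised edition, 1984.

\bibitem[BvO02]{BvO02} L. Birkedal and J. van Oosten. Relative and modified relative realizability. \emph{Ann. Pure Appl. Logic} 118, 2002.

\bibitem[FLK80]{FLK80} F. Foltz, C. Lair and G. M. Kelly. Algebraic categories with few monoidal biclosed structures or none. \emph{J. Pure Appl. Algebra} 17, 1980.

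\bibitem[Fre19]{Fre19} J. Frey. Characterizing partitioned assemblies and realizability toposes. \emph{J. Pure Appl. Algebra} 223, 2019. arXiv:1404.6997.

\bibitem[FvO16]{FvO16} E. Faber and J. van Oosten. Effective operations of type 2 in PCAs. \emph{Computability} 5, 2016. arXiv:1408.4984.

\bibitem[Has22]{Has22} M. Hasegawa. The internal operads of combinatory algebras. arXiv:2211.11118, 2022.

\bibitem[Hof06]{Hof06} P. Hofstra. All realizability is relative. \emph{Math. Proc. Cambridge Philos. Soc.} 141, 2006.

\bibitem[Lon95]{Lon95} J. Longley. \emph{Realizability Toposes and Language Semantics}. PhD thesis, University of Edinburgh, 1995.

\bibitem[Lon14]{Lon14} J. Longley. Computability structures, simulations and realizability. \emph{Math. Structures Comput. Sci.} 24, 2014.

\bibitem[Nes26]{Nes26} C. Nester. On models of the planar lambda calculus. arXiv:2609.16798, 2026.

\bibitem[RR90]{RR90} E. Robinson and G. Rosolini. Colimit completions and the effective topos. \emph{J. Symbolic Logic} 55, 1990.

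\bibitem[RR01]{RR01} E. Robinson and G. Rosolini. An abstract look at realizability. In \emph{Computer Science Logic}, LNCS 2142, 2001.

\bibitem[Sco76]{Sco76} D. Scott. Data types as lattices. \emph{SIAM J. Comput.} 5, 1976.

\bibitem[SF93]{SF93} A. Sabry and M. Felleisen. Reasoning about programs in continuation-passing style. \emph{Lisp and Symbolic Computation} 6, 1993.

\bibitem[Tom21]{Tom21} H. Tomita. Realizability without symmetry. In \emph{Computer Science Logic}, LIPIcs, 2021.

\bibitem[Tom22]{Tom22} H. Tomita. Planar realizability via left and right applications. In \emph{Computer Science Logic}, LIPIcs, 2022.

\bibitem[Tom23]{Tom23} H. Tomita. Categorical realizability for non-symmetric closed structures. arXiv:2307.04119, 2023.

\bibitem[vO08]{vO08} J. van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

\bibitem[vO11]{vO11} J. van Oosten. Partial combinatory algebras of functions. \emph{Notre Dame J. Formal Logic} 52, 2011. arXiv:0905.2665.

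\end{thebibliography}

\end{document}
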